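\documentclass[a4paper,twoside]{article}

\usepackage{amsmath, latexsym, amsfonts, amssymb, amsthm}
\usepackage{titlesec}

\numberwithin{equation}{section}

\def \R {\mathbb{R}}
\def \N {\mathbb{N}}
\def \Z {\mathbb{Z}}
\def \P {\mathbb{P}}
\def \E {\mathbb{E}}
\def \eps {\varepsilon}
\def \n {\mathsf{n}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\titleformat{\section}{\normalfont\scshape\center}{\thesection}{1em}{}
\titleformat{\subsection}{\normalfont\scshape}{\thesubsection}{1em}{}
\titleformat{\subsubsection}{\normalfont\scshape}{\thesubsubsection}{1em}{}

\begin{document}
\title{Front Velocity and Directed Polymers with General Size-Dependent Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $N$-particle front of Brunet and Derrida, or equivalently the zero temperature directed polymer on the complete graph, when the law of the disorder depends on $N$. Cortines found the limit speed for laws with one rare atom above an atom of macroscopic mass. We treat general laws whose tail probabilities scale as powers of $N$. In the noncritical case the limit is given by a variational formula. In the critical case it still exists and always contains a Poissonian correction. We give the exact condition for the speed to be finite, settle the non-integrable case left open by Cortines, and find the decay of the speed across the percolation threshold. Finally, for every $N$ and every integrable law, we show that the noise on the $K$ leading particles determines the speed up to an error of order $1/K$, and that this order is optimal.
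\end{abstract}

\section{Introduction}

Take a sequence of planes indexed by $t=0,1,\ldots$, each with $N$ sites, and join every site $j$ of plane $t-1$ to every site $i$ of plane $t$ by an edge of weight $\xi_{ji}(t)$. The weights are independent copies of a variable $\xi$ whose law may depend on $N$. A directed polymer is a path that visits one site per plane, and its energy is minus the sum of its weights. The ground state energy between planes $s$ and $t$ is thus $-M_{s,t}$, where
$$
M_{s,t}:=\max_{j_s,\ldots,j_t}\ \sum_{u=s+1}^t \xi_{j_{u-1}j_u}(u).
$$

The basic example is the percolation distribution
\begin{equation}\label{two}
\P(\xi=0)=1-\P(\xi=-1)=p_0\sim\rho/N^{1+r}.
\end{equation}
For $r>0$, Cook and Derrida \cite{CD} predicted that the ground state energy per unit length tends to $(1+\lfloor 1/r\rfloor)^{-1}$. Cortines \cite{Cor} proved this when $1/r\notin\N$, and showed that for $1/r=m\in\N$ the limit is $(m+1-e^{-\rho^m})^{-1}$. He also considered laws which, after an affine change, read
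\begin{equation}\label{three}
p_0\,\delta_0+p_1\,\delta_{-1}+q_2\,\vartheta ,
\end{equation}
with $\vartheta$ a fixed law on $(-\infty,-1)$. If $p_0$ is as above, $q_2\to\theta\in(0,1)$ and $\vartheta$ is integrable, he obtained the same noncritical limit and a new critical correction. His proof is for integer-valued $\vartheta$, the general case being sketched, and he left the non-integrable case open.

\medskip

The polymer can also be read as a system of $N$ particles, started from $0$, with
\begin{equation}\label{dyn}
X_i(t+1)=\max_{1\le j\le N}\big\{X_j(t)+\xi_{ji}(t+1)\big\}.
\end{equation}
The leading particle at time $t$ is then at $M_{0,t}$.

\begin{defi}[Front Speed]
If $\E[\xi^+]<\infty$, the front speed is
$$
v_N=v_N(\xi):=\lim_{t\to\infty}M_{0,t}/t=\lim_{t\to\infty}\E[M_{0,t}]/t\ \in[-\infty,\infty).
$$
The limits exist and agree a.s. by Kingman's subadditive theorem.
\end{defi}

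Brunet and Derrida \cite{BD04} solved (\ref{dyn}) for Gumbel weights. They used the solution to test two approximations from \cite{BD97,BD01}, a deterministic front with a cutoff and a front in which only the first particle is random, and they raised the problem of general distributions. Comets, Quastel and Ram\'irez \cite{CQR} studied perturbations of the Gumbel law and fixed laws with an isolated top atom. Comets and Cortines \cite{CC} found the correction to the speed for fixed laws in the Weibull domain of attraction, and the positive temperature model is treated in \cite{CMR}.

For other fronts, the leading correction predicted by the cutoff was established by B\'erard and Gou\'er\'e \cite{BG} and by Mueller, Mytnik and Quastel \cite{MMQ}. Descriptions of a front through the exponents of its particle counts appear in \cite{DM,DST}. For the present model with laws such as (\ref{two}) and (\ref{three}), we know of no result beyond \cite{Cor}.

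\bigskip

Our first aim is to remove the special structure of (\ref{three}). We allow any number of scales, and we require neither atoms, nor gaps, nor a finite mean.

\medskip
\noindent{\bf Assumption (A).} There is a function $\alpha:\R\to[-1,\infty]$ such that
$$
\P(\xi\ge x)=N^{-1-\alpha(x)+o(1)}\qquad\text{for every }x,
$$
where $\alpha(x)=\infty$ means faster than polynomial decay. Moreover, for some $B,\delta>0$, the sequences $\E[(\xi^-)^\delta]$ and $N^{2+\delta}\,\E[(\xi-B)^+]$ are bounded.

\medskip
\noindent{\bf Assumption (B).} If $\alpha(x)\le1$, then $N^{1+\alpha(x)}\P(\xi\ge x)$ has a limit in $(0,\infty)$.
\medskip

The function $\alpha$ is non-decreasing, and by Helly's theorem it always exists along a subsequence. A \emph{plateau value} is a number in $(-1,1]$ that $\alpha$ takes on an interval of positive length.

\begin{defi}
Let $0\le h\le1$. A word $(x_1,\ldots,x_n)\in\R^n$ is $h$-admissible if $\sum_{t\in I}\alpha(x_t)\le h$ for every interval $I\subset\{1,\ldots,n\}$. Let $S_n(h)$ be the supremum of $x_1+\cdots+x_n$ over these words. It is subadditive in $n$, and we set
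$$
V(h):=\lim_{n\to\infty}S_n(h)/n,\qquad v^-:=\sup_{h<1}V(h),\qquad v^+:=V(1).
$$
\end{defi}

\begin{teo}\label{main}
Under Assumption (A),
$$
v^-\le\liminf_{N\to\infty}v_N\le\limsup_{N\to\infty}v_N\le v^+ .
$$
\begin{enumerate}
\item If $1$ is not a finite sum of plateau values (repetitions allowed), then $v^-=v^+$, so that $v_N\to V(1)$.
\item If Assumption (B) also holds, then $v_N$ always converges. The limit is obtained from the $N$-independent Markov chain of Subsection \ref{chain}. In the critical case $v^-<v^+$, it lies strictly between $v^-$ and $v^+$.
\end{enumerate}
\end{teo}

The theorem covers (\ref{three}) with $\theta=1$, which is excluded in \cite{Cor}. The limit then depends on the arithmetic of two exponents.

\begin{cor}\label{twoexp}
In (\ref{three}), let $p_0=N^{-1-r+o(1)}$ and $p_1=N^{-1+s+o(1)}$, with $r>0$ and $0<s\le1$. Suppose that $\vartheta$ has a moment of some positive order and is carried by $\big(-\infty,-\lceil\frac{1+r}{r+s}\rceil\big]$. Then the plateau values are among $r$ and $-s$, and
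\begin{equation}\label{stair}
V(h)=-\sup_{n\ge1}\ \frac1n\Big\lceil\frac{nr-h}{r+s}\Big\rceil .
\end{equation}
\end{cor}

For $s=1$ the support condition is void and $V(h)=-(1+\lfloor h/r\rfloor)^{-1}$, which at $h=1$ is the formula of Cook and Derrida. The next result completes the picture for non-integrable laws.

\begin{teo}\label{finite}
Fix $N$ and let $\E[\xi^+]<\infty$. Then $v_N>-\infty$ if and only if
$$
\int_0^\infty\P(\xi<-x)^{N^2}\,dx<\infty .
$$
In (\ref{three}), let $p_0\sim\rho/N^{1+r}$ and $q_2\to\theta\in(0,1)$, with $\vartheta$ arbitrary. If $\vartheta$ has a moment of some positive order, then $v_N$ converges, and the limit is the same as for $\max(\vartheta,-L)$ with $L$ large. Otherwise $v_N=-\infty$ whenever $q_2>0$.
\end{teo}

For (\ref{two}) with $r=0$, it is shown in \cite{Cor} that $v_N\to0$. We find the rate. Up to subsequences, the four cases below exhaust all $p_0\sim\rho/N$.

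\begin{teo}\label{zero}
Let $\xi$ have the law (\ref{two}) with $p_0=1-e^{-\beta/N}$, where $\beta=\beta(N)\to\rho\in(0,\infty)$. Put $a_N=\sqrt N(\beta-1)$.
\begin{enumerate}
\item If $a_N\to-\infty$, then $v_N\sim\log\beta/\log(a_N^2)$.
\item If $a_N\to a\in\R$, then $\sqrt N\,v_N\to-1/\mathcal J(a)$, where
$$
\mathcal J(a)=2\iint_{0<x<y}e^{2a(y-x)-(y^2-x^2)/2}\,\frac{dx\,dy}{y},\qquad \mathcal J(0)=\frac{\pi^{3/2}}{\sqrt2}.
$$
\item If $a_N\to\infty$ and $\rho=1$, then $v_N=-N^{-1/2}e^{-(2+o(1))a_N^2}$.
\item If $\rho>1$, then $v_N=-e^{-(\mathcal I(\rho)+o(1))N}$, with $\mathcal I(\rho)\in(0,\rho]$ given by (\ref{rate}).
\end{enumerate}
\end{teo}

Here the number of leaders is a discrete-time SIS epidemic, and the four regimes parallel those known for the continuous-time logistic process \cite{DL,BHL,Fox}; see also \cite{Sch}.

\medskip

Our last theorem makes no scaling assumption. It justifies the two approximations of Brunet and Derrida for general distributions. A \emph{configuration} is a measure $\nu$ on $\R$ of mass $N$ whose support has a largest point $\phi(\nu)$. Let $F$ be the distribution function of $\xi$, let $T\nu$ be the law with distribution function
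$$
x\mapsto\exp\int\log F(x-y)\,\nu(dy),
$$
and let $Q(u)=\inf\{x\,;\,T\nu(x,\infty)\le u\}$. Under (\ref{dyn}), the configuration that follows $\nu=\sum_j\delta_{X_j(t)}$ is distributed as
$$
\nu'=\sum_{i=1}^N\delta_{Q(U_i)},
$$
where $U_1<\cdots<U_N$ is an ordered uniform sample from $(0,1)$. We modify this step in two ways.
\begin{itemize}
\item For an integer $1\le K<N$, the \emph{front with $K$ noisy particles} replaces $\nu'$ by $\E[\nu'\mid U_1,\ldots,U_K]$.
\item For a real $0<K<N$, the deterministic \emph{cutoff front} replaces $\nu'$ by $N\int_0^1\delta_{Q(\max(u,K/N))}\,du$.
\end{itemize}
Both start from $\nu_0=N\delta_0$. We write $v_N^{\rm noise}(K)$ and $v_N^{\rm cut}(K)$ for their speeds $\lim_t\E[\phi(\nu_t)]/t$.

\begin{teo}\label{approx}
Let $N\ge2$. If $\xi$ is integrable and $D_N=\E[\max_{i,j}\xi_{ij}(1)]-\E[\xi]$, then
\begin{equation}\label{noise}
0\le v_N^{\rm noise}(K)-v_N\le D_N/K .
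\end{equation}
If $\xi$ takes values in an interval of length $D$, then $D_N\le D$ and
\begin{equation}\label{cut}
-2DK\le v_N^{\rm cut}(K)-v_N\le 2D/K .
\end{equation}
As bounds uniform in $N$ and in the law, the two errors of order $1/K$ (as $K\to\infty$) and the error of order $K$ (as $K\to0$) are optimal up to constant factors.
\end{teo}

\medskip

Section \ref{sec.multi} proves Theorems \ref{main} and \ref{finite} and Corollary \ref{twoexp}. Section \ref{sec.two} proves Theorem \ref{zero}, and Section \ref{sec.any} proves Theorem \ref{approx}. In Section \ref{sec.conc} we give examples and return to the critical case of (\ref{three}).

\section{Front speed for multiscale percolation distributions}\label{sec.multi}

For general laws the leaders do not form a Markov chain, so the renewal argument of \cite{Cor} is not available. We use instead the fact that any two paths can be joined by changing a single edge. This reduces the problem to a bounded number of planes.

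\begin{lem}\label{glue}
If $\xi$ takes values in an interval of length $D$, then for $s\le t\le u$
$$
M_{s,t}+M_{t,u}-D\le M_{s,u}\le M_{s,t}+M_{t,u}.
$$
Consequently $0\le\E[M_{0,n}]/n-v_N\le D/n$ for all $n,N\ge1$.
\end{lem}
\emph{Proof.} For the lower bound, redirect the last edge of an optimal path from $s$ to $t$ to the starting site of an optimal path from $t$ to $u$. The upper bound is clear. Hence $k(\E[M_{0,n}]-D)\le\E[M_{0,kn}]\le k\,\E[M_{0,n}]$, and we let $k\to\infty$. \hfill$\Box$

\subsection{Non-integrable Distributions}

We first prove the criterion in Theorem \ref{finite}. The argument combines disjoint paths, as in Cox and Durrett \cite{CoxD}, with regeneration at planes of good edges, as in Ahlberg \cite{Ahl}.

\begin{prop}\label{crit}
Let $\E[\xi^+]<\infty$ and $q(x)=\P(\xi<-x)$. Then $v_N>-\infty$ if and only if $\int_0^\infty q(x)^{N^2}dx<\infty$.
\end{prop}
\emph{Proof.} The integral equals $\E[M_{0,1}^-]$ and $v_N\le\E[M_{0,1}]$, so the condition is necessary.

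For sufficiency we may assume $\xi\le0$. Choose $L$ with $p:=\P(\xi\ge-L)^{N^2}>0$. Let $\sigma_0=0$, and let $\sigma_1<\sigma_2<\cdots$ be the times at which all $N^2$ weights are at least $-L$. Joining optimal paths by edges at these times gives
$$
M_{0,\sigma_k}\ge\sum_{j=1}^k\big(M_{\sigma_{j-1},\sigma_j-1}-L\big).
$$
The terms are i.i.d., so it suffices to show that they are integrable.

The $N^2$ paths $(i,j,i,j,\ldots)$ are edge-disjoint. If $M_{0,n}<-nx$, each of them contains an edge of weight less than $-x$. There are $n^{N^2}$ ways to choose these edges, and each choice involves at most $N^2$ times. The weights at the other times are independent of them, so
$$
\P(M_{0,n}<-nx,\ \sigma_1=n+1)\le n^{N^2}q(x)^{N^2}(1-p)^{(n-N^2)^+}.
$$
Multiplying by $n$, integrating over $x>0$ and summing over $n$ gives $\E|M_{0,\sigma_1-1}|<\infty$. \hfill$\Box$

\begin{lem}\label{trunc}
Under Assumption (A), let $\bar\xi=\max(-L,\min(\xi,B))$. For every sufficiently large fixed $L$, we have $v_N(\xi)-v_N(\bar\xi)\to0$.
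\end{lem}
\emph{Proof.} Truncation at $B$ lowers the speed by at most $N^2\E[(\xi-B)^+]\to0$, so we may assume $\xi\le B$. Then $v_N(\xi)\le v_N(\bar\xi)$.

Take an optimal path for $\bar\xi$ of even length, and group its edges in consecutive pairs. A pair containing an edge with $\xi<-L$ has $\bar\xi$-weight at most $B-L$. Replace it by the best two-step path for $\xi$ between the same endpoints $i,k$, and call its weight $W_{ik}$. The loss is at most $\sum_{i,k}(B-L-W_{ik})^+$. Each $W_{ik}$ is a maximum over $N$ independent paths, so for $x>0$
$$
\P(W_{ik}<-x)\le\big(2\P(\xi<-x/2)\big)^N\le(Cx^{-\delta})^N .
$$
Therefore $v_N(\bar\xi)-v_N(\xi)\le N^2\int_{L-B}^\infty(Cx^{-\delta})^Ndx$. This tends to $0$ as soon as $(L-B)^\delta>C$. \hfill$\Box$
\medskip

Take $L$ so large that also $\P(\xi\ge-L)\ge1/2$ for all $N$. Then $\alpha=-1$ on $(-\infty,-L]$, while $\alpha>1$ on $(B,\infty)$. Only letters in $[-L,B]$ matter for $S_n(h)$, so the truncation preserves $V$, the plateau values and both Assumptions. From now on in this Section, (A) holds, $\xi\in[-L,B]$ and $D=B+L$.

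\subsection{Paths with Prescribed Weights}

\begin{lem}\label{words}
For $0\le h\le1$, we have $nV(h)\le S_n(h)\le nV(h)+D$.
\end{lem}
\emph{Proof.} The first inequality is subadditivity. For the second, replace the last letter of an $h$-admissible word by $-L$, losing at most $D$, and repeat the word periodically. On an interval containing $j$ of the replaced letters, the sum of $\alpha$ is at most $(j+1)h-j\le h$. So the periodic word is $h$-admissible. \hfill$\Box$
\medskip

A path \emph{realizes} the word $(x_1,\ldots,x_n)$ if its $t$-th edge has weight at least $x_t$ for all $t$. The word is \emph{open} if some path from plane $0$ to plane $n$ realizes it. For a nonempty interval $I$, the mean number of paths realizing the corresponding subword is
$$
e_I=N^{|I|+1}\prod_{t\in I}\P(\xi\ge x_t)=N^{1-\sum_{t\in I}\alpha(x_t)+o(1)} .
$$
The next lemma is the usual moment estimate for small subgraphs \cite[Chapter 3]{JLR}.

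\begin{lem}\label{moments}
The probability that the word is open is at most $\min_I e_I$ and at least $\prod_I(1+1/e_I)^{-1}$.
\end{lem}
\emph{Proof.} The upper bound is Markov's inequality. For the lower bound, let $Z$ count the realizing paths, and let $J\subset\{1,\ldots,n\}$ have maximal intervals $I_1,\ldots,I_k$. These intervals involve disjoint sets of planes. So two independent uniform paths share their edges at all times of $J$ with probability $\prod_lN^{-|I_l|-1}$. Summing over the set of shared times,
$$
\frac{\E[Z^2]}{\E[Z]^2}\le\sum_J\prod_l\frac1{e_{I_l}}\le\prod_I\Big(1+\frac1{e_I}\Big).
$$
We conclude by $\P(Z>0)\ge\E[Z]^2/\E[Z^2]$. \hfill$\Box$

\begin{prop}\label{block}
Fix $n\ge1$. With probability tending to one,
\begin{equation}\label{typical}
nv^--D\le M_{0,n}\le nv^++2D .
\end{equation}
Under Assumption (B), each of the events
\begin{equation}\label{atypical}
\{M_{0,n}\ge nv^+-D\},\qquad\{M_{0,n}\le nv^-+2D\}
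\end{equation}
has probability bounded away from zero for large $N$.
\end{prop}
\emph{Proof.} By Lemma \ref{words}, for some $h<1$ there is an $h$-admissible word with sum at least $nv^--D$. All its $e_I$ diverge, so it is open with probability tending to one. Likewise, there is a $1$-admissible word with sum at least $nv^+-D$. Under (B) its $e_I$ are bounded below, and Lemma \ref{moments} gives the claim for the first event in (\ref{atypical}).

Next, round the weights of an optimal path down to the grid $\{-L+jD/n\,;\,0\le j\le n\}$. This gives an open word with sum at least $M_{0,n}-D$. There are finitely many grid words, and those which are not $1$-admissible are open with vanishing probability. Thus $M_{0,n}\le S_n(1)+D\le nv^++2D$ with probability tending to one.

Finally, call a grid word \emph{minimal} if its sum of $\alpha$ is at least $1$, and that of every shorter subword is less than $1$. Either it is a single letter with $\alpha>1$, or all its letters have $\alpha\le1$. In both cases, under (B), the mean number of paths realizing it is bounded. Consider the events that a given path between two of the planes $0,\ldots,n$ realizes a given minimal word. They are increasing, and their probabilities tend uniformly to $0$ and have a bounded sum. By Harris' inequality, the probability that none occurs is bounded away from zero. When none occurs, the rounded optimal word is $h$-admissible for some $h<1$, and $M_{0,n}\le S_n(h)+D\le nv^-+2D$. \hfill$\Box$

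\subsection{The Limit of the Particle Counts}\label{chain}

In this Subsection we assume (B), that $\xi$ takes values in $\{-D,\ldots,-1,0\}$, and that $\alpha(0)\le1$. Let $k\ge0$ be the least integer with $\P(\xi\ge-k)\to1$. For $0\le i<k$ put
$$
\alpha_i=\alpha(-i),\qquad \ell_i=\log\frac{\P(\xi\le-i)}{\P(\xi<-i)},\qquad b_i=\lim_{N\to\infty}N^{1+\alpha_i}\ell_i .
$$
By (B), $\ell_0+\cdots+\ell_i=-\log\P(\xi<-i)$ is asymptotic to a positive multiple of $N^{-1-\alpha_i}$. Hence $b_i$ exists in $[0,\infty)$, and it is positive when $i=0$ or $\alpha_i<\alpha_{i-1}$.

\begin{defi}
Let $\n$ be a formal variable, and let $\Pi_1,\Pi_2,\ldots$ be independent Poisson processes of rate one. For $x\in\Z$ we define $z_t(x)$, which is $0$ or a monomial in $\n$ with a positive coefficient and a real exponent. Set $z_0(x)=\n$ for $x\le0$ and $z_0(x)=0$ for $x>0$. If $z_t(x+k)\ne0$, set $z_{t+1}(x)=\n$. Otherwise, let $c\,\n^g$ be the leading term of $\sum_{i<k}b_i\,\n^{-\alpha_i}z_t(x+i)$, with $g=-\infty$ if the sum is zero, and set
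$$
z_{t+1}(x)=\left\{\begin{array}{lcl}
0,&\text{if}&g<0,\\
\Pi_{t+1}(c),&\text{if}&g=0,\\
c\,\n^g,&\text{if}&0<g<1,\\
(1-e^{-c})\,\n,&\text{if}&g=1,\\
\n,&\text{if}&g>1.
\end{array}\right.
$$
The front of this chain is $\phi_t=\max\{x\,;\,z_t(x)\ne0\}\in[-kt,0]$.
\end{defi}

\begin{prop}\label{limit}
The limit $v=\lim_N v_N$ exists, and $0\le\E[\phi_t]/t-v\le D/t$ for every $t\ge1$.
\end{prop}
\emph{Proof.} Let $Z_t(x)$ be the number of particles at or above $x$ at time $t$. Given the past, the particles at time $t+1$ are i.i.d.; let $s_t(x)$ be their probability of being at or above $x$. If $Z_t(x+k)\ge1$, then $s_t(x)\ge\P(\xi\ge-k)\to1$. Otherwise (\ref{dyn}) gives
\begin{equation}\label{st}
s_t(x)=1-\exp\Big(-\sum_{i<k}\ell_iZ_t(x+i)\Big).
\end{equation}
Let $\Gamma_1<\Gamma_2<\cdots$ be the points of $\Pi_{t+1}$. Since $(\Gamma_i/\Gamma_{N+1})_{i\le N}$ is an ordered uniform sample, we may construct the counts for all $N$ at once by
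\begin{equation}\label{coupl}
Z_{t+1}(x)=\min\big(N,\ \Pi_{t+1}(\Gamma_{N+1}\,s_t(x))\big).
\end{equation}

We claim that a.s., for all $x$, $Z_t(x)$ is asymptotic to $z_t(x)$ evaluated at $\n=N$. When $z_t(x)=0$, this means that $Z_t(x)=0$ for large $N$. The claim is true at time $0$; suppose that it holds at time $t$. A term of (\ref{st}) with $b_i=0$ is negligible, because some $j<i$ has $\alpha_j=\alpha_i$ and $b_j>0$, and $Z_t(x+j)\ge Z_t(x+i)$. So the sum in (\ref{st}) is asymptotic to $cN^{g-1}$, or is eventually zero if $g=-\infty$. Almost surely $\Gamma_{N+1}\sim N$, $\Pi_{t+1}(u)\sim u$ as $u\to\infty$, and $\Pi_{t+1}$ is constant near $0$ and near $c$, which is independent of it. In each of the five cases, (\ref{coupl}) now gives the claim at time $t+1$.

It follows that $M_{0,t}\to\phi_t$ a.s. in this coupling. These variables are bounded, so $\E[M_{0,t}]\to\E[\phi_t]$. By Lemma \ref{glue}, all limit points of $v_N$ lie between $(\E[\phi_t]-D)/t$ and $\E[\phi_t]/t$, for every $t$. \hfill$\Box$

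\subsection{Front Speed}

\emph{Proof of Theorem \ref{main}.} The bounds $v^-$ and $v^+$ follow from (\ref{typical}) and Lemma \ref{glue}, on letting $N\to\infty$ and then $n\to\infty$.

For the first item, take a $1$-admissible word of length $n$ and lower all its letters by $\eps>0$. Suppose that the new sum of $\alpha$ equals $1$ on some interval, and take a shortest such interval $I$. Then $\alpha(x_t-\eps)=\alpha(x_t)$ for all $t\in I$. None of these values is $-1$, since the parts of $I$ on either side of that letter would both have sum $1$. So $1$ is a sum of plateau values, contrary to the hypothesis. The lowered word is therefore $h$-admissible for some $h<1$. Lemma \ref{words} gives $nv^+\le S_n(1)\le nv^-+D+n\eps$, whence $v^+=v^-$.

Now assume (B). The variable $\lfloor\xi/\eps\rfloor$ is bounded and integer-valued, and satisfies (A) and (B). Truncate it from above at the largest integer where its exponent is at most $1$. This affects each weight with probability $o(N^{-2})$, so it changes the speed by $o(1)$. After a translation, Proposition \ref{limit} applies. Hence $v_N(\eps\lfloor\xi/\eps\rfloor)$ has a limit $v^\eps$, and all limit points of $v_N(\xi)$ lie in $[v^\eps,v^\eps+\eps]$. Thus $v_N$ converges, to $\lim_{\eps\to0}v^\eps$.

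Suppose finally that $\gamma:=v^+-v^->0$, and fix $n$ with $n\gamma>4D$. Divide $[0,ln]$ into $l$ blocks of length $n$. With probability tending to one, (\ref{typical}) holds for all subintervals of $[0,ln]$, with $n$ replaced by their length. Let $G$ be the number of blocks in which the first event of (\ref{atypical}) occurs. These blocks leave at most $G+1$ gaps, and all the pieces are joined by at most $2G$ applications of Lemma \ref{glue}. Therefore
$$
M_{0,ln}\ge ln\,v^-+G(n\gamma-4D)-D .
$$
In the same way, if $G'$ counts the blocks with the second event, subadditivity gives
$$
M_{0,ln}\le ln\,v^+-G'(n\gamma-4D)+2D .
$$
For large $N$, both $\E[G]$ and $\E[G']$ are at least $cl$, with $c>0$ independent of $l$. Take expectations, let $N\to\infty$ and then $l\to\infty$. Lemma \ref{glue} shows that $\lim v_N$ is at distance at least $c(\gamma-4D/n)>0$ from both $v^-$ and $v^+$. \hfill$\Box$
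\medskip

\emph{Proof of Theorem \ref{finite}.} The criterion is Proposition \ref{crit}. If $\vartheta$ has a moment of positive order, then (A) and (B) hold, and we apply Theorem \ref{main} and Lemma \ref{trunc}. Conversely, suppose that $q_2>0$ and $v_N>-\infty$ for some $N$. Then $x\,\P(\vartheta<-x)^{N^2}$ is bounded, so $\vartheta$ has all moments of order less than $N^{-2}$. \hfill$\Box$
\medskip

\emph{Proof of Corollary \ref{twoexp}.} We have $\alpha=\infty$ on $(0,\infty)$, $\alpha=r$ on $(-1,0]$ and $\alpha(-1)=-s$. For $x<-1$, $\alpha(x)$ is $-s$ or $-1$, and it is $-s$ when $x>-\lceil\frac{1+r}{r+s}\rceil$. It follows that $\alpha(x)\ge r-(r+s)\lfloor-x\rfloor$ for all $x\le0$. So any $n$ consecutive letters of an $h$-admissible word have sum at most $-\lceil(nr-h)/(r+s)\rceil$. Hence $V(h)\le-\kappa$, where $\kappa\in[0,1]$ is the supremum in (\ref{stair}).

Conversely, take $x_t=\lfloor(t-1)\kappa\rfloor-\lfloor t\kappa\rfloor\in\{0,-1\}$. Among any $n$ consecutive letters, at least $\lfloor n\kappa\rfloor\ge(nr-h)/(r+s)$ equal $-1$. This word is therefore $h$-admissible, and its average tends to $-\kappa$. \hfill$\Box$

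\section{Front speed near the percolation threshold}\label{sec.two}

In this Section $\xi$ is as in Theorem \ref{zero}. Let $Y(t)$ be the number of sites of plane $t$ reached by a path of weight zero from a given set of $k$ sites of plane $0$, and write $\P_k$ for its law. Given $Y(t)$, the variable $Y(t+1)$ is Binomial with parameters $N$ and $f(Y(t)/N)$, where
$$
f(u)=1-e^{-\beta u}.
$$
Let $\tau$ be the hitting time of $0$. As observed in \cite{Cor}, under $\P_N$ all particles are at $-1$ at time $\tau$, so the renewal theorem gives $v_N=-1/\E_N[\tau]$. The chain is monotone in its starting point, and hence
\begin{equation}\label{submult}
\P_N(\tau>jt)\le\P_N(\tau>t)^j,\qquad\E_N[\tau]\le t/\P_N(\tau\le t).
\end{equation}

\subsection{Survival of the Leaders}

\begin{lem}\label{surv}
Let $u_0=1$, $u_{t+1}=f(u_t)$ and $\Sigma_t=\sum_{s=0}^t\beta^{-s}$. Then $1/\Sigma_t\le u_t\le2/\Sigma_t$, and
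$$
\E_N[Y(t)]\le Nu_t,\qquad\P_k(\tau\le t)\ge(1-u_t)^k,\qquad\P_N(\tau\le t)\le\sum_{s=1}^t\frac1{Nu_s}.
$$
\end{lem}
\emph{Proof.} The bounds on $u_t$ follow by induction from $\frac1x+\frac12\le\frac1{1-e^{-x}}\le\frac1x+1$. The bound on the mean follows from Jensen's inequality. Reversing the planes shows that $\P_1(\tau>t)=\E_N[Y(t)]/N\le u_t$, and Harris' inequality gives $\P_k(\tau\le t)\ge\P_1(\tau\le t)^k$.

Since $f$ is increasing and concave with $f(0)=0$, we have $|f(v)/f(u)-1|\le|v/u-1|$. Also, the variance of a Binomial is at most its mean. So $\E_N[(Y(t)/(Nu_t)-1)^2]$ increases by at most $1/(Nu_t)$ at step $t$. This quantity is at least $\P_N(Y(t)=0)$, which proves the last bound. \hfill$\Box$

\subsection{Front Speed}

We prove Theorem \ref{zero} by estimating $\E_N[\tau]$ in each case.

\subsubsection*{Case $a_N\to-\infty$}

Here $\Sigma_t=\beta^{-t}(1-\beta^{t+1})/(1-\beta)$, and Lemma \ref{surv} gives
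$$
\P_N(\tau\le t)\le\frac{\beta^{-t}}{a_N^2},\qquad\P_N(\tau>2t)\le u_t\,\E_N[Y(t)]\le\frac{4a_N^2\beta^{2t}}{(1-\beta^{t+1})^2}.
$$
So $\tau/t_N\to1$ in probability, where $t_N=\log(a_N^2)/\log(1/\beta)\to\infty$. By (\ref{submult}), $\E_N[\tau]\sim t_N$.

\subsubsection*{Case $a_N\to a$}

For $0<\delta\le1$ and $t=\lfloor\delta\sqrt N\rfloor$ we have $u_t\le C/(\delta\sqrt N)$. For $\delta=1$, Lemma \ref{surv} and Jensen's inequality show that $\P_N(\tau\le2t)\ge(1-u_t)^{Nu_t}$ is bounded below. By (\ref{submult}), $\tau/\sqrt N$ has uniformly exponential tails. Lemma \ref{surv} also gives, for $y_0,\eta>0$,
\begin{align*}
0\le\E_N[\tau]-\E_{\lfloor y_0\sqrt N\rfloor}[\tau]&\le\delta\sqrt N+\frac{C}{\delta y_0}\,\E_N[\tau],\\
\max_{k\le\eta\sqrt N}\E_k[\tau]&\le\delta\sqrt N+\frac{C\eta}{\delta}\,\E_N[\tau].
\end{align*}
It is thus enough to find the mean passage time from $\lfloor y_0\sqrt N\rfloor$ to $[0,\eta\sqrt N]$, and then to let $y_0\to\infty$ and $\eta\to0$.

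From $Y=y\sqrt N$, one increment has mean $ay-y^2/2+o(1)$, variance $y\sqrt N+O(1)$ and fourth moment $O(N)$, uniformly for bounded $y$. After rescaling, the drift and the variance converge locally uniformly and large jumps are negligible. The diffusion approximation theorem \cite[Section 7.4]{EK} then shows that $Y(\lfloor s\sqrt N\rfloor)/\sqrt N$ converges in law to the unique solution of
$$
dy=(ay-y^2/2)\,ds+\sqrt y\,dW_s ,
$$
where $W$ is a Brownian motion. The diffusion is nondegenerate at $\eta$, so the rescaled passage times converge in law. By the tail bound they also converge in mean. The scale density is $e^{x^2/2-2ax}$, so the limiting mean is
$$
\int_\eta^{y_0}e^{x^2/2-2ax}\int_x^\infty\frac2y\,e^{2ay-y^2/2}\,dy\,dx ,
$$
which increases to $\mathcal J(a)$. For $a=0$, the substitution $x=zy$ gives $\mathcal J(0)=\sqrt{2\pi}\int_0^1(1-z^2)^{-1/2}dz=\pi^{3/2}/\sqrt2$.

\subsubsection*{Case $a_N\to\infty$, $\rho=1$}

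Put $\eps=\beta-1\to0$, $A=N\eps^2=a_N^2$ and $w_t=Y(t)/(\eps N)$. For $0<c\le3$ let
\begin{align*}
\psi_c(w)&:=\log\E\big[e^{-cA(w_{t+1}-w_t)}\mid w_t=w\big]\\
&\phantom{:}=cAw+N\log\big(1-f(\eps w)(1-e^{-c\eps})\big).
\end{align*}
For $N$ large we have
\begin{align}
\psi_c(w)&=\tfrac12cA\eps w\,\big(w+c-2+O(\eps)\big)&&\text{if }w\le5,\label{psi1}\\
\psi_c(w)&\ge cA\eps&&\text{if }w\ge5,\label{psi2}\\
\psi_c(w)&\le\tfrac12cA\eps w\,(w+3)&&\text{for all }w.\label{psi3}
\end{align}
The first is a Taylor expansion. The second follows from Jensen's inequality, since $f(u)\le(1-\eps)u$ for $u\ge5\eps$. The third follows from $\log(1-x)\le-x$ and $1-e^{-x}\ge x-x^2/2$.

Fix $0<\eta<1/4$, set $y_\pm=2\pm4\eta$, and consider the decreasing functions
$$
g_\pm(w)=\sum_{c\in\eta\Z\cap(0,3]}\exp\Big(A\big[c(y_\pm-w)-c^2/2\big]\Big).
$$
Note that $g_\pm(0)=e^{(2+O(\eta))A}$. The ratio $\Psi_\pm(w)=\E[g_\pm(w_{t+1})\mid w_t=w]/g_\pm(w)$ is a weighted average of the $e^{\psi_c(w)}$.

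Let $w\le y_\pm$ and $\kappa=A\eps w=o(A)$. The indices with $|c-(y_\pm-w)|>2\eta$ have total weight at most $d=e^{-A\eta^2}$. By (\ref{psi1}) they satisfy $|\psi_c|\le7\kappa$, while the others satisfy $\pm\psi_c\ge\eta^2\kappa/2$. Hence, for $N$ large,
$$
\Psi_-(w)\le(1-d)e^{-\eta^2\kappa/2}+de^{7\kappa}\le1,\qquad\log\Psi_+(w)\ge\eta^2\kappa/4 .
$$
For $\Psi_-$, we used that the middle expression is convex in $\kappa$ and is at most $1$ at $\kappa=0$ and at $\kappa=A\eta^2/14$. For $\Psi_+$, we used Jensen's inequality.

\emph{Lower bound.} For $y_-<w\le1/\eps$ and $N$ large, $\frac12\eps w(w+3)\le\frac34(w-y_-+\eta/2)$, as one sees by separating $w\le10$ and $w>10$. By (\ref{psi3}) and $e^x-1\le xe^x$, the mean increment of each term of $g_-$ is then at most
$$
CA\eps w^2\exp\big(-\eta A(w-y_-+\eta/2)/4\big)=o(\eps),
$$
uniformly in $w$. So $g_-(w_t)$ has mean increments at most $\eps$ from every state. Optional stopping yields $\eps\,\E_N[\tau]\ge g_-(0)-g_-(1/\eps)=e^{(2+O(\eta))A}$.

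\emph{Upper bound.} Put $c_0=\eta^3/4$. Using (\ref{psi1}) and (\ref{psi2}) for $w>y_+$, we obtain $\Psi_+(w)\ge e^{c_0A\eps}$ for all $w\ge\eta$. Hence $e^{-c_0A\eps t}g_+(w_t)$ is a submartingale up to the first time $\sigma$ at which $w_t\le\eta$. Let $n=\lceil6/(c_0\eps)\rceil$. From any $w_0\le3$, optional stopping gives
$$
e^{-\eta A}\le g_+(w_0)\le g_+(0)\big(\P(\sigma\le n)+e^{-6A}\big),
$$
and so $\P(\sigma\le n)\ge e^{-(2+O(\eta))A}$. Moreover $u_n\le5\eps/2$. By Lemma \ref{surv}, $\P_N(w_n\le3)\ge1/6$, and from $w\le\eta$ the chain dies within $n$ steps with probability at least $e^{-3\eta A}$. Thus $\P_N(\tau\le3n)\ge e^{-(2+O(\eta))A}$, and we apply (\ref{submult}).

Letting $\eta\to0$ gives $\E_N[\tau]=\eps^{-1}e^{(2+o(1))A}=\sqrt N\,e^{(2+o(1))A}$.

\subsubsection*{Case $\rho>1$}

Let $f_\rho(u)=1-e^{-\rho u}$, with positive fixed point $u_*$, and let $\mathcal H(v|u)=v\log\frac vu+(1-v)\log\frac{1-v}{1-u}$. The \emph{cost} of a sequence $y_0,\ldots,y_n$ in $[0,1]$ is $\sum_{t<n}\mathcal H(y_{t+1}|f_\rho(y_t))$. Define
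\begin{equation}\label{rate}
\mathcal I(\rho)=\text{the infimum of the costs of finite sequences from $1$ to $0$}.
\end{equation}
The sequence $(1,0)$ costs $\rho$. Every sequence from $1$ to $0$ has a step with $y_t\ge u_*/2>y_{t+1}$, so $\mathcal I(\rho)>0$ by Pinsker's inequality $\mathcal H(v|u)\ge2(v-u)^2$.

The chain jumps from $Nu$ to $Nv$ with a probability between $(N+1)^{-1}$ and $1$ times $e^{-N\mathcal H(v|f(u))}$. Following an almost optimal sequence up to its first zero and using (\ref{submult}), we get $\E_N[\tau]\le e^{(\mathcal I(\rho)+o(1))N}$.

For the converse, fix a small $\eta>0$ and start from $k_0=\lceil(u_*-\eta)N\rceil$. Say that the chain \emph{fails} if $Y(t)<k_0$ for all $1\le t\le n$. There are two ways to fail.

First, $Y/N$ may enter $[0,\eta]$ by time $n$. We extend the trajectory, stopped at this entrance, to a sequence from $1$ to $0$. It is preceded by the orbit of $1$ under $f_\rho$, which costs nothing and approaches $u_*$, and by a small jump. It is followed by a jump to $0$. The added cost is $O(\eta)$, so the trajectory costs at least $\mathcal I(\rho)-O(\eta)$.

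Second, $Y/N$ may stay in $[\eta,u_*-\eta/2]$, where $f_\rho(u)-u\ge\kappa$ for some $\kappa>0$. Then $\sum_{t<n}(f_\rho(y_t)-y_{t+1})\ge n\kappa-1$. By the Pinsker and Cauchy--Schwarz inequalities, the cost is at least $2(n\kappa-1)^2/n$, which exceeds $\mathcal I(\rho)$ for a large fixed $n$.

There are polynomially many trajectories, so failure has probability at most $e^{-(\mathcal I(\rho)-O(\eta))N}$. By monotonicity this holds from any $k\ge k_0$. The chain cannot die without a failure after one of its visits to $[k_0,N]$. Hence $\E_N[\tau]\ge e^{(\mathcal I(\rho)-O(\eta))N}$, which completes the proof of Theorem \ref{zero}. \hfill$\Box$

\section{Front speed for an arbitrary distribution}\label{sec.any}

In this Section $N$ is fixed, and we prove Theorem \ref{approx} by Lindeberg's replacement method. We change the dynamics one step at a time, always letting the future follow the true dynamics.

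When $\xi$ is unbounded, we only meet configurations with mass at least $1$ at $\phi(\nu)$. The distribution function of $T\nu$ then lies between $F(\cdot-\phi(\nu))^N$ and $F(\cdot-\phi(\nu))$. When $\xi$ takes values in a compact interval, $T\nu$ is carried by the translate of that interval by $\phi(\nu)$. In both cases all the expectations below are finite.

The modified dynamics commute with translations and preserve the stochastic order, and $\nu$ is dominated by $N\delta_{\phi(\nu)}$. So $\E[\phi(\nu_t)]$ is subadditive, and the two speeds exist.

\subsection{Replacing One Step}

For $n\ge1$, draw $N$ independent particles from $T\nu$ and apply $n-1$ steps of (\ref{dyn}). Let $G_n(\nu)$ be the mean position of the leader at the end. Then $G_1-\phi$ is bounded, $G_n(N\delta_0)=\E[M_{0,n}]$, and $G_{n+1}(\nu)=\E[G_n(\nu')]$.

\begin{prop}\label{step}
Let $\tilde\nu$ be the result of one modified step from $\nu$, and let $n\ge1$. The difference $\E[G_n(\tilde\nu)]-\E[G_n(\nu')]$ lies in $[0,D_N/K]$ for the front with $K$ noisy particles, and in $[-2DK,2D/K]$ for the cutoff front.
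\end{prop}
\emph{Proof.} Let $R_i$ be the best weight of a path that starts at site $i$ and uses the last $n-1$ steps in the definition of $G_n$. We condition on $R=(R_i)$ throughout, and put
$$
R^*=\max_iR_i,\qquad H(z)=\prod_{i=1}^NF(z-R_i),\qquad f_x(y)=-\log H(x-y).
$$
The function $f_x$ is non-decreasing, with values in $[0,\infty]$. Started from a configuration $\lambda$, the final leader is at $\max_i(X_i+R_i)$, with $X_i$ independent of law $T\lambda$. Its distribution function is therefore $x\mapsto\exp(-\int f_x\,d\lambda)$. So we must bound the integral over $x$ of
$$
\Delta(x)=\E\big[e^{-\int f_x\,d\nu'}\big]-\E\big[e^{-\int f_x\,d\tilde\nu}\big].
$$

If $S$ is a sum of independent variables with values in $[0,a]$ and $\E[S]=\mu$, then
\begin{equation}\label{laplace}
e^{-\mu}\le\E[e^{-S}]\le e^{-\mu/(1+a)} .
\end{equation}
This follows from Jensen's inequality and from $e^{-z}\le1-z/(1+a)$ on $[0,a]$.

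\emph{Noisy particles.} Condition also on $U_1,\ldots,U_K$, and let $a=f_x(Q(U_K))$. The first $K$ particles contribute the same amount, at least $Ka$, to both integrals. If $a=\infty$, then $\Delta(x)=0$. Otherwise the remaining particles contribute a sum $S$ as above to the first integral, and its mean $\mu$ to the second. Since $z^c-z\le1-c$ for $z,c\in[0,1]$, (\ref{laplace}) gives
$$
0\le\Delta(x)\le e^{-Ka}\frac a{1+a}\le e^{-Ka}(1-e^{-a}).
$$
Now $e^{-a}=H(x-Q(U_K))$, so
$$
0\le\int\Delta(x)\,dx\le\int H^K(1-H)\,dz\le\frac1K\int\big(H-H^{K+1}\big)\,dz .
$$
The last integral is the mean of the maximum of $K+1\le N$ samples from $H$, minus the mean of one sample. The former is at most $R^*+\E[\max_{i,j}\xi_{ij}(1)]$ and the latter is at least $R^*+\E[\xi]$. This gives the bound $D_N/K$.

\emph{Cutoff.} Let $b=Q(K/N)$ and $a=f_x(b)$. Let $X_i$ be independent of law $T\nu$, so that $\P(X_i>b)\le K/N\le\P(X_i\ge b)$. Put $S=\sum_if_x(\min(X_i,b))$. Its mean is $\mu=\int f_x\,d\tilde\nu\ge Ka$. We have $S\le\sum_if_x(X_i)$, with equality outside an event of probability at most $K$. With Jensen's inequality, this gives
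$$
-K\le\Delta(x)\le\E[e^{-S}]-e^{-\mu}.
$$
The right-hand side is $0$ if $a=0$, and at most $(1-K/N)^N\le1/K$ if $a=\infty$. Otherwise, (\ref{laplace}) and $a\le\mu/K$ bound it by
$$
\exp\Big(-\frac1{1/\mu+1/K}\Big)-\exp\Big(-\frac1{1/\mu}\Big)\le\frac1K ,
$$
because $s\mapsto e^{-1/s}$ is $1$-Lipschitz on $(0,\infty)$. Finally, $\nu'$ and $\tilde\nu$ are carried by a common deterministic interval of length $D$, and $H$ is the distribution function of a law on an interval of length $D$. So $\Delta$ vanishes outside an interval of length $2D$. \hfill$\Box$

\subsection{Front Speed}

For either modified front,
$$
\E[G_1(\nu_t)]-\E[M_{0,t+1}]=\sum_{s=0}^{t-1}\E\big[G_{t-s}(\nu_{s+1})-G_{t-s+1}(\nu_s)\big].
$$
Proposition \ref{step} bounds each term. Dividing by $t$ and letting $t\to\infty$ proves (\ref{noise}) and (\ref{cut}).

For optimality we use the law (\ref{two}) and the notation of Section \ref{sec.two}. Both modified fronts restart from $N\delta_{-1}$ when the mass at $0$ vanishes. Their speeds are thus minus the inverse of the mean time for this to happen. For the cutoff front, the mass at $0$ is $Nu_t$ as long as this exceeds $K$, and it vanishes afterwards.

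For the front with $K$ noisy particles, the mass $y_t$ at $0$ satisfies $\E[y_{t+1}\mid y_t]=Nf(y_t/N)$. We claim that its conditional variance is at most $K$. Indeed, let $Y$ be the number of $U_i$ below $s=f(y_t/N)$, and reveal the sample from left to right. The conditional mean of $Y$ is a martingale of finite variation. It jumps only at the points $U_i<s$, by $(1-s)/(1-U_i)\le1$. Its value at $U_K$ is $y_{t+1}$, and its quadratic variation up to that point is at most $K$.

Take $\beta=1$. Then $f$ is $1$-Lipschitz and $u_t\ge1/(t+1)$, so
$$
\E[(y_t-Nu_t)^2]\le Kt,\qquad\P(y_t=0)\le Kt(t+1)^2/N^2 .
$$
For $N=10^8K^2$ and $t=10\sqrt N$, this probability is less than $1/2$, and also $Nu_t>K$. Both modified speeds are therefore at least $-1/(5\sqrt N)$. Since $\mathcal J(0)<4$, Theorem \ref{zero} gives $v_N\le-1/(4\sqrt N)$ for $K$ large. Both errors are at least $1/(20\sqrt N)$, a constant multiple of $1/K$.

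Finally, for $K\le1$ take $p_0=K/(2N^2)$. Then $Nu_1\le K/2$, so $v_N^{\rm cut}(K)=-1$. On the other hand $\E_N[\tau]\ge1+\P_N(\tau>1)\ge2-e^{-K/2}$, so $v_N\ge-1+cK$ for an absolute constant $c>0$. This completes the proof of Theorem \ref{approx}. \hfill$\Box$

\section{Conclusion and examples}\label{sec.conc}

Consider (\ref{three}) with $r=1/m$, $q_2\to\theta\in(0,1)$ and $\vartheta$ integer-valued. In the chain of Subsection \ref{chain}, $c\,\n$ leaders leave a Poisson number $j$ of leaders after $m$ steps, with mean $c\rho^m$. The next level starts with $(1-\theta^j)\,\n$ particles if $j\ge1$, and with $\n$ if $j=0$. This is the chain found by Cortines \cite{Cor}. His limit is $-(m+1-1/g)^{-1}$, where $g$ is the mean return time of $j$ to $0$, and $g<e^{\rho^m}$ because $\theta>0$.

For $\vartheta=\delta_{-1-\eps}$, however, the speed is within $\eps$ of that for (\ref{two}), whose limit is $-(m+1-e^{-\rho^m})^{-1}$. So, off the lattice, the critical limit is not a function of $\rho$, $m$ and $\theta$ alone. The function $g$ in the general theorem of \cite{Cor} must be allowed to depend on $\vartheta$, and Theorem \ref{main} proves that the limit exists in this case.

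Criticality is not confined to integer values of $1/r$. For $r=7/10$ and $s=3/5$ we have $4r-3s=1$, and (\ref{stair}) gives $v^-=-4/7$ and $v^+=-5/9$.

Theorem \ref{main} also applies to fixed laws after rescaling. Suppose that $-\log\P(\xi\ge x)\sim x^\gamma$ as $x\to\infty$, with $\gamma>0$, and that $\xi^-$ has a moment of positive order. For $\xi/(\log N)^{1/\gamma}$ we get $\alpha(x)=(x^+)^\gamma-1$, which has no plateau value. Admissibility forces $\sum_t(x_t^+)^\gamma\le n+1$ and $(x_t^+)^\gamma\le2$. The best average is attained by the constant word $1$ if $\gamma\ge1$, and by alternating $2^{1/\gamma}$ and $0$ if $\gamma<1$. Hence
$$
v_N\sim\max\big(1,2^{1/\gamma-1}\big)\,(\log N)^{1/\gamma}.
$$

Two questions remain. Proposition \ref{limit} determines the critical limit with an explicit error bound, but we have no closed formula for it in general. In the last two cases of Theorem \ref{zero}, we have found only the leading order of the exponent.

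\end{document}
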